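# Short tropical bases without projections, and a counterexample to the codimension bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Hept and Theobald's *Tropical bases by regular projections* says that the tropical variety of a prime ideal $I$ in $n$ variables is cut out by $\operatorname{codim} I+1$ elements of $I$. We show that this is false, even for ideals of codimension three with three generators. The correct version has $n+1$ in place of $\operatorname{codim} I+1$. We give a short, self-contained proof of that version for all ideals, using one explicit formula instead of projections and elimination. When the value group is rational, we lower $n+1$ to $n$, which is optimal.

## 1. Introduction

Let $K$ be a field with a non-trivial valuation $\operatorname{ord}:K\to\mathbb R\cup\{\infty\}$, extended to an algebraic closure $\bar K$. A *term* is an expression $m=cx^a$ with $c\in K^*$ and $a\in\mathbb Z^n$. Its *weight* at $w\in\mathbb R^n$ is
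$$v_w(m)=\operatorname{ord}c+a\cdot w.$$
For a Laurent polynomial $f$, let $v_w(f)$ be the least weight of its terms, with $v_w(0)=\infty$. The *tropical hypersurface* $\mathcal T(f)$ is the set of $w$ at which $f$ does not have a unique lowest term. The *tropical variety* of an ideal $I\subseteq K[x_1,\dots,x_n]$ is
$$\mathcal T(I)=\bigcap_{f\in I}\mathcal T(f).$$
Equivalently, it is the closure of $\operatorname{ord}\mathcal V(I)$, where $\mathcal V(I)$ is the zero set of $I$ in $(\bar K^*)^n$ [EKL; MS, Theorem 3.2.3]. Both definitions are used in [HT1]. We use the second only to compute the example in Section 4. A *tropical basis* is a finite generating set of $I$ whose tropical hypersurfaces intersect in $\mathcal T(I)$.

### Previous results

Every ideal has a finite tropical basis [BJSST; MS, Theorem 2.6.6]. Hept and Theobald stated the following bound on its size [HT1, Theorem 1.1].

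> **(HT)** If $I$ is prime of codimension $c$, there are $g_0,\dots,g_c\in I$ with $\mathcal T(I)=\bigcap_i\mathcal T(g_i)$. Hence, if $I$ has $r$ generators, it has a tropical basis with at most $r+c+1$ elements.

This form is quoted, for example, in [M]. In a later paper, Hept and Theobald quote their theorem with $n$ in place of $c$ [HT2, Proposition 2.2].

Their argument is the only one I know for a bound of this kind. It uses:

- the structure theorem and the regular projection theorem of Bieri and Groves [BG];
- the equivalence of the two definitions of $\mathcal T(I)$;
- elimination theory, for projections that are generic in two different senses.

### What is new

Statement (HT) cannot be proved as printed, because both of its assertions are false (Theorem 2). We give a simpler proof of the version in [HT2], and we remove the hypothesis that $I$ is prime.

**Theorem 1.** *For every ideal $I\subseteq K[x_1,\dots,x_n]$ there are $g_0,\dots,g_n\in I$ with*
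$$\mathcal T(I)=\mathcal T(g_0)\cap\dots\cap\mathcal T(g_n).$$
*Hence, if $I$ has $r$ generators, it has a tropical basis with at most $r+n+1$ elements.*

*Moreover, for each $0\le d\le n$, the set $\mathcal T(g_d)\cap\dots\cap\mathcal T(g_n)$ agrees with $\mathcal T(I)$ outside a finite union of affine subspaces of dimension less than $d$.*

With $d=\dim I$, the last sentence is what survives of (HT): $\operatorname{codim}I+1$ polynomials cut out $\mathcal T(I)$ up to extra pieces of dimension less than $\dim I$. These pieces are where the argument in [HT1] fails. Proposition 3.8 there is inferred from [BG] and the pure-dimensionality of $\mathcal T(I)$. However, purity of $\mathcal T(I)$ does not prevent an intersection of hypersurfaces containing it from having further pieces of smaller dimension. In general they cannot be avoided.

**Theorem 2.** *For every $K$ and every $p\ge2$ there is a prime ideal $I$ in $2p+2$ variables, of codimension $3$ and with $3$ generators, such that $\mathcal T(I)$ is not an intersection of $p$ or fewer tropical hypersurfaces.*

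Taking $p=4$ refutes the first assertion of (HT), and taking $p=7$ refutes the second. No bound in terms of $r$ and $c$ alone exists. I know of no earlier counterexample.

Theorem 1 is within one of the best bound in terms of $n$. Over the usual fields, such as Puiseux series and $p$-adic fields, we close this gap.

**Theorem 3.** *If $\operatorname{ord}(K^*)\subseteq\mathbb Q$ and $n\ge1$, then for every ideal $I$ there are $g_1,\dots,g_n\in I$ with $\mathcal T(I)=\bigcap_i\mathcal T(g_i)$. The number $n$ cannot be lowered, even for prime ideals.*

This is a tropical analogue of the Eisenbud–Evans theorem [EE]. It also shows that (HT) does hold for curves over such fields.

The proof of Theorem 1 is in Section 2. Its only input is the existence of some finite tropical basis. So that nothing is hidden, Section 3 proves this from Cramer's rule and Hilbert's basis theorem. Sections 4 and 5 prove Theorems 2 and 3 and are not needed for Theorem 1.

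**Sources of ideas.** Sorting cells by dimension is the usual way to obtain $n+1$ families of disjoint sets in dimension theory. Adding equations level by level resembles the method of Schmitt and Vogel [SV]. Multiplying by a monomial to make one summand dominate on a chosen region is a device also used in [MR, §4]. Theorem 2 is modelled on the classical fact that unions of coordinate subspaces can need many equations, which goes back to Hartshorne [H].

## 2. Proof of Theorem 1

We use the rules $v_w(f+g)\ge\min\{v_w(f),v_w(g)\}$ and $v_w(mf)=v_w(m)+v_w(f)$ for a term $m$. We also use the criterion
$$w\notin\mathcal T(f)\iff v_w(f-m)>v_w(m)\ \text{ for some term }m.\tag{1}$$
Since $\mathcal T(mf)=\mathcal T(f)$, it suffices to find the $g_k$ in the ideal $I^{\pm}$ that $I$ generates in the Laurent polynomial ring. Multiplying them by a monomial then puts them in $I$.

By Lemma 4 below, there is a finite set $F\subseteq I\setminus\{0\}$ with $\mathcal T(I)=\bigcap_{f\in F}\mathcal T(f)$.

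**The construction.** Let $Q$ be the finite set of quotients $s/t$, where $s$ and $t$ are distinct terms of the same member of $F$. It is closed under inversion. The hyperplanes $\{w:v_w(q)=0\}$, for $q\in Q$, partition $\mathbb R^n$ into finitely many relatively open *cells*. Two points lie in the same cell when each $q\in Q$ has weights of the same sign ($-$, $0$ or $+$) at both. For a cell $\sigma$, put
$$N_\sigma=\{q\in Q: v_w(q)<0\text{ for }w\in\sigma\},\qquad m_\sigma=\prod_{q\in N_\sigma}q .$$

Each $f\in F$ has the same lowest terms at all points of a cell. So a cell is either contained in $\mathcal T(I)$ or disjoint from it. Call it *outer* in the second case.

For each outer cell $\sigma$, choose $f\in F$ with a unique lowest term $t$ on $\sigma$, and put $f_\sigma=f/t\in I^\pm$. The terms of $f_\sigma$ are $1$ and elements of $Q$ that have positive weight on $\sigma$. Define
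$$\boxed{\ g_k=\sum_{\sigma\text{ outer},\ \dim\sigma=k}m_\sigma f_\sigma\ }\qquad(0\le k\le n).\tag{2}$$

Since $g_k\in I^\pm$, we have $\mathcal T(I)\subseteq\mathcal T(g_k)$. All of Theorem 1 therefore follows from this claim.

**Claim.** *$\mathcal T(g_k)$ misses every outer cell of dimension $k$.*

*Proof.* Let $\tau$ be such a cell, let $w\in\tau$, and write $v=v_w$. We check (1) for $g_k$ with $m=m_\tau$. Since $v(f_\tau-1)>0$, it suffices to show that $v(m_\sigma f_\sigma)>v(m_\tau)$ for every other outer $k$-cell $\sigma$.

The set $N_\tau$ consists exactly of the $q\in Q$ with $v(q)<0$. Hence
$$\delta:=v(m_\sigma)-v(m_\tau)=\sum_{q\in N_\sigma\setminus N_\tau}|v(q)|+\sum_{q\in N_\tau\setminus N_\sigma}|v(q)| .$$

If $N_\tau\subseteq N_\sigma$, then, as $Q=Q^{-1}$, each sign on $\tau$ is either zero or equal to the corresponding sign on $\sigma$. This makes $\tau$ a proper face of $\sigma$, which is impossible because the two cells have the same dimension. So $N_\tau\setminus N_\sigma\neq\emptyset$, and $\delta>0$.

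Now suppose a term $q$ of $f_\sigma$ has $v(q)<0$. Then $q\in N_\tau\setminus N_\sigma$ and $q^{-1}\in N_\sigma\setminus N_\tau$, so $\delta\ge2|v(q)|$. Thus $v(f_\sigma)\ge-\delta/2$, and
$$v(m_\sigma f_\sigma)\ \ge\ v(m_\tau)+\delta/2\ >\ v(m_\tau).\qquad\blacksquare$$

## 3. Finite tropical bases

The next lemma is standard and gives no bound on $|F|$. The proof is a condensed form of the usual argument through initial ideals; compare [MS, §§2.4–2.6].

**Lemma 4.** *There is a finite set $F\subseteq I\setminus\{0\}$ with $\mathcal T(I)=\bigcap_{f\in F}\mathcal T(f)$.*

*Proof.* Let $\kappa$ be an algebraic closure of the residue field. Since $\kappa^*$ is divisible, the residue map on elements of valuation $0$ extends to a homomorphism $K^*\to\kappa^*$, written $c\mapsto\bar c$. For $f\ne0$, let $\operatorname{in}_wf=\sum\bar c\,x^a$, summed over the lowest terms $cx^a$ of $f$ at $w$.

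Let $I_D$ be the space of elements of $I$ of degree at most $D$. Let $J_{w,D}$ be the $\kappa$-span of the forms $\operatorname{in}_wf$ with $0\ne f\in I_D$.

*One degree at a time.* Call a basis $(f_b)_{b\in B}$ of $I_D$ *reduced* if $B$ is a set of exponents and
$$f_b=x^b+\sum_{a\notin B}c_{ba}x^a .$$
Such a basis is determined by $B$, so there are only finitely many.

Fix $w$. Among the maximal minors $\Delta_B$ of the coefficient matrix of some basis of $I_D$, choose one minimizing $\operatorname{ord}\Delta_B+\sum_{b\in B}b\cdot w$. By Cramer's rule, the reduced basis for this $B$ has
$$c_{ba}=\pm\Delta_{(B\setminus\{b\})\cup\{a\}}/\Delta_B.$$
By minimality, $x^b$ is a lowest term of $f_b$.

Write a nonzero $f\in I_D$ as $\sum\lambda_bf_b$. Then $\lambda_b$ is the coefficient of $x^b$ in $f$, so $v_w(\lambda_bf_b)=v_w(\lambda_bx^b)\ge v_w(f)$. By additivity of residues, $\operatorname{in}_wf=\sum\bar\lambda_b\operatorname{in}_wf_b$, summed over the $b$ for which equality holds. So the forms $\operatorname{in}_wf_b$ are a reduced basis of $J_{w,D}$. This gives two facts.

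(a) We have $\dim_\kappa J_{w,D}=\dim_KI_D$, and for fixed $D$ only finitely many spaces $J_{w,D}$ occur.

(b) Any monomial in $J_{w,D}$ is one of the $\operatorname{in}_wf_b$. To see this, compare the coefficients of the $x^b$ with $b\in B$.

*All degrees at once.* The space $J_w=\bigoplus_Dx_0^DJ_{w,D}$ is a homogeneous ideal in the polynomial ring $\kappa[x_0,x_0x_1,\dots,x_0x_n]$, graded by the power of $x_0$. We claim that only finitely many different ideals $J_w$ occur.

Suppose not. By (a) and the pigeonhole principle, there are infinite sets $\mathcal J_0\supseteq\mathcal J_1\supseteq\cdots$ of these ideals such that the members of $\mathcal J_D$ agree in degrees at most $D$. Their common components form an ideal $J$. By Hilbert's basis theorem, $J$ is generated in degrees at most some $D$. Every member of $\mathcal J_D$ then contains $J$, and by (a) it has the same dimension as $J$ in each degree. So every member equals $J$, a contradiction.

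We can therefore fix one $D$ such that $J_{w,D}$ contains a monomial whenever $J_w$ does. Let $F$ be the union of the reduced bases of $I_D$. If $w\notin\mathcal T(I)$, then $J_w$ contains a monomial. By (b), $w\notin\mathcal T(f)$ for some $f\in F$. $\blacksquare$

This completes the proof of Theorem 1.

## 4. The codimension bound is false

The obstruction is topological. Homology below is singular homology with integer coefficients.

**Lemma 5.** *Let $T$ be an intersection of $s\ge1$ tropical hypersurfaces, and let $\Omega\subseteq\mathbb R^n$ be convex. Then $H_j(\Omega\setminus T)=0$ for all $j\ge s$.*

*Proof.* Call a subset of $\Omega$ *simple* if it is a finite disjoint union of convex sets that are open in $\Omega$. The intersection of two simple sets is simple. Each $\Omega\setminus\mathcal T(g)$ is simple, because the region where a given term of $g$ is the unique lowest one is open and convex.

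It therefore suffices to show that a union of $s$ simple sets $U_1,\dots,U_s$ has no homology in degrees $j\ge s$. This is clear for $s=1$. For $s>1$, put $W=U_1\cup\dots\cup U_{s-1}$. Both $W$ and $W\cap U_s$ are unions of $s-1$ simple sets. By induction, the outer groups vanish in the Mayer–Vietoris sequence
$$H_j(W)\oplus H_j(U_s)\to H_j(W\cup U_s)\to H_{j-1}(W\cap U_s).$$
So the middle group vanishes too. $\blacksquare$

**Proof of Theorem 2.** Choose distinct $a_1,\dots,a_p\in K$ of valuation $0$, for instance $a_i=1+t^i$ with $0<\operatorname{ord}t<\infty$. Put
$$P(z)=\prod_{i=1}^p(z-a_i),\qquad L_i(z)=\prod_{k\ne i}\frac{z-a_k}{a_i-a_k}.$$
In $K[z,u,x_1,\dots,x_p,y_1,\dots,y_p]$, let
$$I=\Big\langle\,u-P(z),\quad\sum_{i=1}^pL_i(z)x_i-1,\quad\sum_{i=1}^pL_i(z)y_i-1\,\Big\rangle .$$

*The ideal is prime of codimension 3.* For $i\ge2$, use the coordinates $x_i'=x_i-x_1$ and $y_i'=y_i-y_1$. Since $\sum_iL_i=1$, the second generator is $x_1+\sum_{i\ge2}L_i(z)x_i'-1$, and similarly for the third. So the generators express $u,x_1,y_1$ as polynomials in the other $2p-1$ coordinates. The quotient by $I$ is the polynomial ring in those coordinates.

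*A slice of $\mathcal T(I)$.* Let $\Gamma=\operatorname{ord}(\bar K^*)$, which is dense in $\mathbb R$. We have $L_i(a_i)=1$ and $L_k(a_i)=0$ for $k\ne i$. By continuity, we can fix $\rho>0$, larger than every $\operatorname{ord}(a_i-a_k)$ with $i\neq k$, such that for all $i$ and all $z\in\bar K$,
$$\operatorname{ord}(z-a_i)>\rho\ \Longrightarrow\ \operatorname{ord}L_i(z)=0\ \text{ and }\ \operatorname{ord}L_k(z)>1\text{ for }k\ne i.$$
Call such a $z$ *close to* $a_i$. It has valuation $0$. The ultrametric inequality gives the following, and the same statement for $y$.

$(*)$ If $z$ is close to $a_i$, if $\sum_kL_k(z)x_k=1$, and if $\operatorname{ord}x_k>-1$ for all $k\ne i$, then $\operatorname{ord}x_i=0$.

Fix $\lambda\in\Gamma$ with $\lambda>p\rho$. With the coordinates ordered as $(z,u,x,y)$, consider the convex set
$$\Omega=\{(0,\lambda,\xi,\eta):\ \xi,\eta\in(-1,1)^p\}.$$
We claim that
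$$\mathcal T(I)\cap\Omega=\{(0,\lambda,\xi,\eta)\in\Omega:\ \xi_i=\eta_i=0\text{ for some }i\}.\tag{3}$$

For "$\subseteq$", consider a point of $\mathcal V(I)$ with $\operatorname{ord}u>p\rho$ and with $\operatorname{ord}x_k,\operatorname{ord}y_k>-1$ for all $k$. Since $u=P(z)$, the coordinate $z$ is close to some $a_i$. By $(*)$, $\operatorname{ord}x_i=\operatorname{ord}y_i=0$. The assumed inequalities define an open neighbourhood of $\Omega$, and the conclusion is a closed condition. So the conclusion also holds at every point of $\Omega$ in the closure of $\operatorname{ord}\mathcal V(I)$.

For "$\supseteq$", let $\xi_i=\eta_i=0$. As $\mathcal T(I)$ is closed, we may assume $\xi,\eta\in\Gamma^p$. Choose $z\in\bar K$ with
$$\operatorname{ord}(z-a_i)=\lambda-\sum_{k\ne i}\operatorname{ord}(a_i-a_k)>\rho .$$
Then $\operatorname{ord}(z-a_k)=\operatorname{ord}(a_i-a_k)$ for $k\ne i$, so $u=P(z)$ has valuation $\lambda$. For $k\ne i$, choose $x_k,y_k$ of valuations $\xi_k,\eta_k$. Solve the last two equations of $I$ for $x_i$ and $y_i$. By $(*)$, both have valuation $0$. This gives a point of $\mathcal V(I)$ with valuation $(0,\lambda,\xi,\eta)$, and (3) is proved.

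*Conclusion.* By (3), $\Omega\setminus\mathcal T(I)$ is a product of $p$ punctured open squares. It is homotopy equivalent to the torus $(S^1)^p$, so its $p$-th homology group is $\mathbb Z$. By Lemma 5, $\mathcal T(I)$ is not an intersection of $p$ or fewer tropical hypersurfaces. $\blacksquare$

Over $\mathbb C\{\{t\}\}$ one can take $a_i=i$. So (HT) fails even for smooth complete intersections with constant coefficients.

## 5. The optimal bound for rational value groups

We now prove Theorem 3. For the lower bound, take $I=\langle x_1-1,\dots,x_n-1\rangle$. Then $\mathcal T(I)=\{0\}$ and $H_{n-1}(\mathbb R^n\setminus\{0\})\ne0$. By Lemma 5, at least $n$ hypersurfaces are needed.

For the upper bound, we apply formula (2) to a subdivision with no outer vertices, so that $g_0$ is unnecessary. Keep $F$ and $Q$ from Section 2. We use basic polyhedral theory, including the Farkas and Motzkin alternatives [S, Chapters 7–8]. We also use Chevalley's extension theorem [Mat, Theorem 10.2] in this form: given a subring of a field and a proper ideal of that subring, some Krull valuation of the field is nonnegative on the subring and positive on the ideal.

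**Step 1: one polynomial for each convex cell.** *Let $\sigma\ne\emptyset$ be defined by finitely many rational affine equations and strict inequalities, and suppose that $\sigma$ misses $\mathcal T(I)$. Then some $f_\sigma\in I^\pm$ satisfies $v_w(f_\sigma-1)>0$ for all $w\in\sigma$.*

Let $R$ be the Laurent polynomial ring. Let $S\subseteq R$ be the subring of those $f$ with $v_w(f)\ge0$ throughout $\sigma$. Let $\mathfrak n\subseteq S$ be the ideal of those with $v_w(f)>0$ throughout $\sigma$.

Suppose that $I^\pm$ misses the multiplicative set $1+\mathfrak n$. Then so does some prime $\mathfrak p\supseteq I^\pm$ of $R$. In the fraction field of $R/\mathfrak p$, the image of $\mathfrak n$ is a proper ideal of the image of $S$. So this field has a Krull valuation $\nu$ that is nonnegative on $S$ and positive on $\mathfrak n$.

Put $Q_+=\{q\in Q:\nu(q)\ge0\}$. Each $f\in F$ vanishes modulo $\mathfrak p$, so it has two terms of least $\nu$-value. Both are lowest terms of $f$ at any $w$ satisfying
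$$v_w(q)\ge0\quad\text{for all }q\in Q_+.$$
Every such $w$ thus lies in $\mathcal T(I)$, so these inequalities have no solution in $\sigma$.

By Motzkin's transposition theorem, there are integers $e_q\ge0$ with $\sum_{q\in Q_+}e_qv_w(q)<0$ throughout $\sigma$. Then $\prod_{q\in Q_+} q^{-e_q}$ lies in $\mathfrak n$ but has $\nu$-value at most $0$. This contradiction proves Step 1.

If $\mathcal T(I)=\emptyset$, Step 1 with $\sigma=\mathbb R^n$ already proves the theorem. Assume from now on that $\mathcal T(I)\ne\emptyset$.

**Step 2: a subdivision without outer vertices.** Add $x_1^{\pm1},\dots,x_n^{\pm1}$ to $Q$, so that no closed cell of the hyperplane arrangement contains a line. Consider the rational polyhedron
$$\Pi=\Big\{(w,h)\in\mathbb R^{n+1}:\ h\le\sum_{q\in Q}\min\{0,v_w(q)\}\Big\}.$$
Its proper faces project bijectively onto the closed cells, so $\Pi$ contains no line. The closed set $\mathcal T(I)$ is a union of closed cells.

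Let $V\ne\emptyset$ be the set of vertices of $\Pi$ lying over $\mathcal T(I)$. Let $C$ be the recession cone of $\Pi$, and put
$$\Pi'=\operatorname{conv}V+C\ \subseteq\ \Pi .$$
The cone $C$ contains the downward ray and projects onto $\mathbb R^n$. Hence $\Pi'=\{(w,h):h\le\varphi(w)\}$, where $\varphi$ is the minimum of a finite set $\mathcal L$ of rational affine functions.

From now on, a *cell* is a class of points at which the same members of $\mathcal L$ are minimal. These cells are the projections of the relative interiors of the proper faces of $\Pi'$.

A proper face of $\Pi$ lying over $\mathcal T(I)$ is the convex hull of its vertices plus its recession cone. It is therefore contained in $\Pi'$, and so it is a face of $\Pi'$. Thus $\mathcal T(I)$ is a union of the new cells. Call the other cells *outer*. Every vertex of $\Pi'$ lies in $V$, so no outer cell has dimension $0$.

**Step 3: summation.** For an outer cell $\sigma$, take $f_\sigma$ from Step 1. Let $\ell_\sigma$ be the average of the members of $\mathcal L$ that are minimal on $\sigma$. Then $\ell_\sigma\ge\varphi$, with equality exactly on
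$$\bar\sigma=\{w:\ell(w)\ge\ell_\sigma(w)\text{ for all }\ell\in\mathcal L\}.$$
Each term $q$ of $f_\sigma$ has nonnegative weight on $\bar\sigma$. By the affine form of Farkas' lemma, there are $\mu_\ell\ge0$ such that, for all $w\in\mathbb R^n$,
$$v_w(q)\ \ge\ \sum_{\ell\in\mathcal L}\mu_\ell\,(\ell-\ell_\sigma)(w)\ \ge\ -\Big(\sum_{\ell\in\mathcal L}\mu_\ell\Big)(\ell_\sigma-\varphi)(w).$$

Choose an integer $M$ with $M\ge1+\sum_\ell\mu_\ell$ for each of the finitely many pairs $(\sigma,q)$. Since $\operatorname{ord}(K^*)$ is a nonzero subgroup of $\mathbb Q$, we can also arrange that each $M\ell_\sigma$ is the weight function of a term $m_\sigma$. Then
$$v_w(m_\sigma f_\sigma)\ \ge\ M\varphi(w)+(\ell_\sigma-\varphi)(w)\qquad\text{for all }w.\tag{4}$$

Define $g_1,\dots,g_n$ by (2), using these cells, terms and polynomials. Let $w$ lie in an outer $k$-cell $\tau$. Then $v_w(m_\tau)=M\varphi(w)$ and $v_w(f_\tau-1)>0$. For every other outer $k$-cell $\sigma$ we have $w\notin\bar\sigma$, so (4) gives $v_w(m_\sigma f_\sigma)>v_w(m_\tau)$. By (1), $w\notin\mathcal T(g_k)$.

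Every outer cell has dimension between $1$ and $n$. Hence $\mathcal T(I)=\mathcal T(g_1)\cap\dots\cap\mathcal T(g_n)$, and clearing denominators puts the $g_k$ in $I$. $\blacksquare$
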